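\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{cvn}[theorem]{Convention}

\newcommand{\nn}{\mathcal{N}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\fq}{\mathfrak{Q}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\hd}{\hat{d}}
\newcommand{\iv}{^{-1}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Relatively hyperbolic groups: thin triangles and a short proof of quasi-isometric invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dru\c{t}u's theorem that a group quasi-isometric to a relatively hyperbolic group is relatively hyperbolic, with peripheral subgroups that embed quasi-isometrically in the original ones. The proof works directly from the definition by coned-off Cayley graphs and uses no asymptotic cones. It rests on a relative version of the thin triangle condition which involves only two points at a time.
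\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Rigidity result}

A central problem in Gromov's program \cite{Gr1,Gr2} is to decide which features of a finitely generated group can be read from its quasi-isometry type. Hyperbolicity is such a feature, and one sees this by looking at triangles. The case of relative hyperbolicity \cite{Gr1,Fa,Bo1,Os} is more delicate, because the definition involves subgroups and a quasi-isometry does not respect subgroups. We show that here too it is enough to look at triangles.

\begin{cvn}
Ambient groups are finitely generated and carry a word metric. Subgroups carry the induced metric. Families of peripheral subgroups are finite. The empty family is allowed: the group is then hyperbolic, and one may use the trivial subgroup as peripheral subgroup instead.
\end{cvn}

The following theorem is due to Dru\c{t}u \cite{Dr}.

\begin{theorem}[quasi-isometric invariance, Theorem \ref{qir}]\label{iqir}
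Suppose that $G$ is hyperbolic relative to proper subgroups $H_1,\dots,H_n$ and that $G'$ is quasi-isometric to $G$. Then $G'$ is hyperbolic relative to proper, finitely generated subgroups $H_1',\dots,H_m'$, each of which embeds quasi-isometrically in one of $H_1,\dots,H_n$. The constants of the embeddings depend only on $G,H_1,\dots,H_n$ and on the constants of the quasi-isometry.
\end{theorem}

Earlier results covered non-uniform rank one lattices \cite{Sc}, fundamental groups of Haken manifolds \cite{KL}, splittings over finite groups \cite{PW}, and groups whose peripheral subgroups each have an asymptotic cone without cut-points \cite{DS}. When no $H_j$ is itself relatively hyperbolic, the embeddings can be taken to be quasi-isometries \cite{BDM}.

\subsection{From peripheral subsets to peripheral subgroups}

The proof in \cite{Dr} has three layers. The first is the theory of asymptotically tree-graded spaces of Dru\c{t}u, Osin and Sapir \cite{DS}. It describes relative hyperbolicity through asymptotic cones, or equivalently through fat polygons with arbitrarily many sides, and it provides $G'$ with a collection of peripheral \emph{subsets}. The second layer, which takes up most of \cite{Dr}, is a study of bigons in asymptotic cones showing that fat hexagons suffice. The third produces subgroups by intersecting all the translates of the collection. The recent extension to totally disconnected groups \cite{MT} follows the same scheme.

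We keep Dru\c{t}u's idea of intersecting translates and dispense with the first two layers. Call two points of a geodesic triangle \emph{matched} if they have the same image in the comparison tripod. We say that a graph is \emph{thin relative to} a collection of subsets $\aaa$ if the following hold, with uniform constants (see Definition \ref{thin}):
\begin{itemize}
\item[$(\alpha_1)$] neighborhoods of distinct sets of $\aaa$ have bounded intersection;
\item[$(\fq)$] a geodesic whose endpoints are near a set of $\aaa$ stays near that set;
\item[$(\Delta)$] two matched points are near each other, or near a common set of $\aaa$.
\end{itemize}

\begin{theorem}[Theorem \ref{subsets}]\label{isubsets}
If the Cayley graph of $G$ is thin relative to a collection of subsets $\aaa$, then $G$ is hyperbolic relative to finitely many subgroups, each contained in a bounded neighborhood of a set of $\aaa$.
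\end{theorem}

The advantage of $(\Delta)$ is that matched pairs are defined without reference to $\aaa$. The property therefore passes at once to the intersection of any number of collections which have it with the same constant.

\subsection{A definition of relative hyperbolicity by thin triangles}

The link with the usual definition is the following.

\begin{theorem}[Theorem \ref{newdef}]\label{inewdef}
A group is hyperbolic relative to $H_1,\dots,H_n$ if and only if its Cayley graph is thin relative to the left cosets of these subgroups.
\end{theorem}

Relatively thin triangles go back to Hruska \cite{Hr1}. For CAT(0) spaces, a tripod condition with one peripheral set per triangle is a known consequence of relative hyperbolicity (\cite{SW}, \cite[\S 2.2]{Ei}). In $(\Delta)$ the set may vary with the pair of points. The closest earlier characterizations are those of Dru\c{t}u \cite{Dr} and Sisto \cite{Si}, which use a central peripheral set of a triangle or, in \cite{Si}, the transient points of its sides. We rely on neither of them: every statement used in the proofs of Theorems \ref{iqir}--\ref{inewdef} is proved below.

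\subsection{Organization of the paper}

Section \ref{prel} recalls the definition of relative hyperbolicity. Section \ref{sslim} gives short proofs of some known facts, organized around one Morse lemma. In Section \ref{sthin} we show that a graph quasi-isometric to a relatively hyperbolic group is relatively thin, and we prove Theorem \ref{inewdef}. Theorems \ref{isubsets} and \ref{iqir} follow in Section \ref{srig}.

Dru\c{t}u also proved the analogue of Theorem \ref{isubsets} for asymptotically tree-graded groups. We recover it in \S\ref{satg}, again without the reduction to hexagons. That subsection quotes results of \cite{DS}, and nothing else depends on it.

\section{Preliminaries}\label{prel}

\subsection{Definitions and notation}

Graphs are connected and simplicial. Except in \S\ref{satg}, a graph is identified with its vertex set, endowed with the path metric $d$, and all constants are non-negative integers. We write $[x,y]$ for a geodesic from $x$ to $y$, and call its subpaths \emph{segments}. A \emph{circuit} is an embedded cycle. The closed $r$-neighborhood of a set $Y$ is denoted by $\nn_r(Y)$. A graph is \emph{$\delta$-hyperbolic} if each side of each geodesic triangle lies in the $\delta$-neighborhood of the union of the other two.

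A map $f$ is an \emph{$(L,C)$-quasi-isometric embedding}, where $L\ge 1$, if
\[
d(x,y)/L-C\le d(f(x),f(y))\le L\,d(x,y)+C\quad\text{for all }x,y.
\]
It is an \emph{$(L,C)$-quasi-isometry} if in addition every point of the target is within $C$ of the image. It is an \emph{$(L,C)$-quasi-geodesic} if its domain is a finite interval of $\mathbb{Z}$.

Collections of subsets are indexed, and two members are \emph{distinct} when their indices are.

\subsection{Coned-off Cayley graphs}

Let $X$ be the Cayley graph of $G$ for a finite generating set. Let $H_1,\dots,H_n$ be subgroups, and let $\call=\bigsqcup_i G/H_i$ be the collection of their left cosets. The \emph{coned-off graph} $\hX$ is obtained from $X$ by adding, for each $P\in\call$, a vertex $\hP$ joined by an edge to every element of $P$. Its metric is denoted by $\hd$, while $d$ and $\nn_r$ refer to $X$. Note that every edge of $\hX$ has an endpoint in $G$.

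\begin{definition}
The group $G$ is \emph{hyperbolic relative to} $H_1,\dots,H_n$ if $\hX$ is hyperbolic and \emph{fine}, that is, each edge lies in only finitely many circuits of any given length.
\end{definition}

This is the standard definition of Farb and Bowditch \cite{Fa,Bo1}; see \cite{Da,Hr2} for its equivalence with the others in use. Fineness amounts to the following property:
\begin{itemize}
\item[$(F)$] for every $k$ there is $F(k)\ge1$ such that $d(x,y)\le F(k)$ whenever $x,y\in G$ lie on a circuit of $\hX$ of length at most $k$.
\end{itemize}
Indeed, $\hX$ has finitely many orbits of edges, so fineness gives finitely many orbits of circuits of length at most $k$, hence $(F)$. The converse holds because balls in $X$ are finite and each element of $G$ belongs to $n$ cosets.

\begin{lemma}\label{isol}
If $(F)$ holds and $P,P'\in\call$ are distinct, then $\nn_r(P)\cap\nn_r(P')$ has diameter at most $2r+F(4r+4)$.
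\end{lemma}

\begin{proof}
Let $x,y$ be in the intersection, with $d(x,y)>2r$. Each of the disjoint balls $\nn_r(x)$ and $\nn_r(y)$ contains a simple path of length at most $2r$ from $P$ to $P'$. These two paths and the two cone vertices form a circuit of length at most $4r+4$, to which we apply $(F)$.
\end{proof}

\section{Slim families}\label{sslim}

\subsection{Definition and properties}

\begin{definition}
A \emph{$\nu$-slim family} in a graph consists of subsets $T(x,y)=T(y,x)$, one for each pair of vertices, such that:
\begin{itemize}
\item[$(S_1)$] $T(x,y)\subset\nn_\nu(x)$ whenever $d(x,y)\le1$;
\item[$(S_2)$] $T(x,y)\subset\nn_\nu\big(T(x,z)\cup T(z,y)\big)$ for all $x,y,z$.
\end{itemize}
\end{definition}

The next lemma is a variation on the bisection proof of the Morse lemma \cite[III.H.1.6--1.7]{BH}. For relative versions of that lemma compare \cite[Lemma 8.8]{Hr2} and \cite[Theorem 4.2]{Si}.

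\begin{lemma}\label{morse}
There is $R=R(\nu,L,C)$ such that, for every $\nu$-slim family, $T(x,y)$ lies in the $R$-neighborhood of every $(L,C)$-quasi-geodesic $(q_i)$ from $x$ to $y$.
\end{lemma}

\begin{proof}
By $(S_2)$ and induction on $k$, any vertices $z_0,\dots,z_j$ with $1\le j\le2^k$ satisfy $T(z_0,z_j)\subset\nn_{k\nu}\big(\bigcup_i T(z_{i-1},z_i)\big)$. Applied to geodesics, this and $(S_1)$ give $c=c(\nu,L,C)$ such that $T(z,z')\subset\nn_c(z)$ when $d(z,z')\le L+C$. Applied to the quasi-geodesic, it then gives
\begin{equation}\label{log}
T(q_i,q_j)\subset\nn_{k\nu+c}(\{q_i,\dots,q_j\})\qquad\text{if }0\le j-i\le2^k.
\end{equation}

Let $p\in T(x,y)$, and shift the indices so that $q_0$ is a point of the quasi-geodesic nearest to $p$. By $(S_2)$ and symmetry we may assume that $d(p,T(q_0,y))\le\nu$, where $y=q_N$ and $N\ge0$. Take the largest $k\ge0$ for which $i=2^k-1$ satisfies
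\[
i\le N\qquad\text{and}\qquad d(p,T(q_i,y))\le(k+1)\nu,
\]
and put $j=\min(2^{k+1}-1,N)$. Then $d(p,T(q_i,q_j))\le(k+2)\nu$. This is clear if $j=N$, and otherwise it follows from $(S_2)$ and the maximality of $k$. By \eqref{log}, some $s\ge2^k-1$ satisfies
\[
d(p,q_0)\le d(p,q_s)\le(2k+2)\nu+c.
\]
Therefore $(2^k-1)/L-C\le d(q_0,q_s)\le(4k+4)\nu+2c$. This bounds $k$, hence $d(p,q_0)$, in terms of $\nu,L,C$.
\end{proof}

As a consequence we obtain the ``guessing geodesics'' criterion of Masur--Schleimer and Bowditch \cite{MS,Bo2}.

\begin{cor}\label{guess}
If a graph has a slim family in which each $T(x,y)$ is the vertex set of a path from $x$ to $y$, then the graph is hyperbolic.
\end{cor}

\begin{proof}
Let $R=R(\nu,1,0)$, so that $T(x,y)\subset\nn_R([x,y])$. Given $w\in[x,y]$, let $p$ be the last vertex of the path $T(x,y)$ which is within $R$ of $[x,w]$. Then $p$ is within $R+1$ of $[w,y]$, whence $d(w,p)\le3R+1$. By $(S_2)$ the graph is $(4R+1+\nu)$-hyperbolic.
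\end{proof}

\subsection{The slim family of a relatively hyperbolic group}

In this subsection $G$ is relatively hyperbolic and $\hX$ is $\delta$-hyperbolic, with $\delta\ge1$.

\begin{nota}\label{T}
For vertices $a,b$ of $\hX$, let $T(a,b)$ be the set of elements of $G$ which lie on some geodesic of $\hX$ from $a$ to $b$.
\end{nota}

The following is essentially a theorem of Osin \cite[Theorem 3.26]{Os}. Its content is that the neighborhood is taken in the word metric.

\begin{lemma}\label{osin}
Let $\nu=F(38\delta)$. Then $T(a,b)\subset\nn_\nu\big(T(a,c)\cup T(c,b)\big)$ for all vertices $a,b,c$ of $\hX$. In particular the sets $T(x,y)$ with $x,y\in G$ form a $\nu$-slim family in $X$.
\end{lemma}

\begin{proof}
All paths in this proof are in $\hX$. Let $p\in G$ lie on $[a,b]$ and put $\sigma=[a,c]\cup[c,b]$. We may assume that $p\notin\sigma$. By $(F)$ it suffices to find a circuit of length at most $38\delta$ containing $p$ and an edge of $\sigma$.

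If $\hd(p,a)\le3\delta$, let $U=[p,a]$. Otherwise let $U$ follow $[p,a]$ for $3\delta$ steps and then reach $\sigma$ in at most $\delta$ further steps. Define $V$ in the same way using $b$. The paths $U$ and $V$ have length at most $4\delta$, do not return to $p$, and have only $p$ in common. Their endpoints $a',b'\in\sigma$ satisfy $\hd(a',b')\le8\delta$.

We join $a'$ to $b'$ by a path $W$ of length at most $30\delta$. If $a'$ and $b'$ lie on the same side of the triangle, we follow that side. If not, and $\hd(a',c)\le10\delta$, we follow $\sigma$ through $c$. In the remaining case we follow $[a',c]\subset\sigma$ for $10\delta$ steps. The point reached is at distance at least $2\delta$ from $[a',b']$, so a \emph{bridge} of length at most $\delta$ joins it to $[c,b']\subset\sigma$. We cross the bridge and continue along $\sigma$ to $b'$, in at most $19\delta$ steps. The bridge is at distance at least $5\delta$ from $p$, so it misses $U$.

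The closed path $UWV\iv$ passes through $p$ only once. Erasing loops, we get a circuit of length at most $38\delta$ which contains the first edges of $U$ and of $V$. It therefore contains an edge joining a vertex of $U\setminus\{p\}$ to a vertex outside $U$. This edge belongs neither to $U$, nor to $V$, nor to the bridge, so it belongs to $\sigma$.

Finally, $(S_1)$ holds because $T(x,y)=\{x,y\}$ when $d(x,y)\le1$.
\end{proof}

We deduce the quasi-convexity of cosets (compare \cite[Lemma 4.15]{DS}).

\begin{cor}\label{qconv}
For all $L,C,r$ there is $\tau$ such that, for every $P\in\call$, every $(L,C)$-quasi-geodesic $(q_i)$ of $X$ with endpoints in $\nn_r(P)$ lies in $\nn_\tau(P)$.
\end{cor}

\begin{proof}
Adding a point at each end and increasing $C$, we may assume that the endpoints $x,y$ are in $P$. Fix $s$, and let $p\in P$ be the penultimate vertex of a geodesic of $\hX$ from $q_s$ to $\hP$. Since $T(x,\hP)=\{x\}\subset T(q_s,x)$, Lemma \ref{osin} gives $p\in\nn_\nu(T(q_s,x))$. By Lemma \ref{morse}, $p$ is within $\nu+R$ of some $q_i$ with $i\le s$. In the same way it is within $\nu+R$ of some $q_j$ with $j\ge s$. Hence $s-i\le j-i\le L(2\nu+2R+C)$, which bounds $d(q_s,p)$.
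\end{proof}

\section{Relatively thin graphs}\label{sthin}

\subsection{Definition and properties}

Consider a geodesic triangle with corners $x,y,z$, and put
\[
(y|z)_x=\tfrac12\big(d(x,y)+d(x,z)-d(y,z)\big).
\]
Two vertices $u\in[x,y]$ and $v\in[x,z]$ are \emph{matched} if $d(x,u)=d(x,v)\le(y|z)_x$, and similarly at the other corners. Since $(y|z)_x+(x|z)_y=d(x,y)$, each side is the union of two segments, each of them matched vertex by vertex with a segment of another side.

\begin{definition}\label{thin}
A graph is \emph{thin relative to} a collection of subsets $\aaa$ if there are functions $D,Q$ and a constant $K$ with the following properties:
\begin{itemize}
\item[$(\alpha_1)$] $\diam\big(\nn_r(A)\cap\nn_r(A')\big)\le D(r)$ for all $r$ and all distinct $A,A'\in\aaa$;
\item[$(\fq)$] for all $r$ and all $A\in\aaa$, every geodesic with endpoints in $\nn_r(A)$ lies in $\nn_{Q(r)}(A)$;
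\item[$(\Delta)$] if $u,v$ are matched in some geodesic triangle and $d(u,v)>K$, then $u,v\in\nn_K(A)$ for some $A\in\aaa$.
\end{itemize}
We always take $D$ and $Q$ non-decreasing, with $D(r)\ge r$ and $Q(r)\ge r$.
\end{definition}

\begin{rmk}\label{undist}
If a subgroup $H$ belongs to a collection with property $(\fq)$ in a Cayley graph, then $H$ is finitely generated and undistorted. Indeed, replacing each vertex of a geodesic $[1,h]$ by a nearest point of $H$ expresses $h\in H$ as a product of $d(1,h)$ elements of $H$ of length at most $2Q(0)+1$.
\end{rmk}

The next lemma says that matching carries long segments near $A$ to segments near the same set $A$.

\begin{lemma}\label{transport}
In a graph thin relative to $\aaa$, let $r>K$ and put $r^+=r+2D(r)+1$. Let $u_0,\dots,u_\ell$ and $v_0,\dots,v_\ell$ be segments with $\ell>D(r)$, such that $u_i$ is matched with $v_i$ for all $i$. If the first segment lies in $\nn_r(A)$, where $A\in\aaa$, then the second lies in $\nn_{r^+}(A)$.
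\end{lemma}

\begin{proof}
Fix $i$ and a set $J$ of $D(r)+2$ consecutive indices containing $i$. If $d(u_j,v_j)\le D(r)$ for some $j\in J$, then $d(v_i,A)\le r^+$.

Otherwise $(\Delta)$ gives, for each $j\in J$, a set $A_j\in\aaa$ with $u_j,v_j\in\nn_K(A_j)$. If $j,j+1\in J$, then $u_j$ and $v_j$ lie in $\nn_r(A_j)\cap\nn_r(A_{j+1})$, so $A_j=A_{j+1}$ by $(\alpha_1)$. The segment $(u_j)_{j\in J}$, of length $D(r)+1$, is thus contained in $\nn_r(A_i)\cap\nn_r(A)$. Hence $A_i=A$ and $v_i\in\nn_K(A)$.
\end{proof}

\subsection{Graphs quasi-isometric to a relatively hyperbolic group}

\begin{proposition}\label{pull}
Let $G$ be hyperbolic relative to $H_1,\dots,H_n$, and let $f:Y\to G$ be an $(L,C)$-quasi-isometry defined on a graph $Y$. Then $Y$ is thin relative to the sets $P^*=f\iv(\nn_C(P))$, $P\in\call$. The data $D,Q,K$ depend only on $L,C$ and $G,H_1,\dots,H_n$.
\end{proposition}

\begin{proof}
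Since $f$ is a quasi-isometry, we have
\begin{equation}\label{star}
f(\nn_r(P^*))\subset\nn_{Lr+2C}(P),\qquad f\iv(\nn_r(P))\subset\nn_{L(r+2C)}(P^*).
\end{equation}
So $(\alpha_1)$ follows from Lemma \ref{isol}, and $(\fq)$ from Corollary \ref{qconv}.

To prove $(\Delta)$, let $u\in[x,y]$ and $v\in[x,z]$ be matched, at distance $s$ from $x$. They cut the triangle into two paths,
\[
\sigma_1=[u,x]\cup[x,v]\qquad\text{and}\qquad\sigma_2=[u,y]\cup[y,z]\cup[z,v].
\]
The triangle inequality gives $d(x,[y,z])\ge(y|z)_x\ge s$, so $d(x,\sigma_2)\ge s$. For all $w_1\in\sigma_1$ and $w_2\in\sigma_2$ we therefore have
\begin{equation}\label{two}
d(w_1,\{u,v\})\le s-d(x,w_1)\le d(w_1,w_2).
\end{equation}

Let $p\in T(f(u),f(v))$, with $T$ as in Notation \ref{T}. Each $f(\sigma_i)$ consists of at most three $(L,C)$-quasi-geodesics. By Lemmas \ref{osin} and \ref{morse} there are $w_i\in\sigma_i$, $i=1,2$, with $d(p,f(w_i))\le\rho$, where $\rho=2\nu+R$. Then $d(w_1,w_2)\le L(2\rho+C)$, and \eqref{two} shows that $p$ is within
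\[
M=\rho+L^2(2\rho+C)+C
\]
of $f(u)$ or of $f(v)$.

On a geodesic of $\hX$ from $f(u)$ to $f(v)$, let now $p$ be the last element of $G$ lying in $\nn_M(f(u))$. Let $p'$ be the next element of $G$ on this geodesic, or $p'=p$ if $p=f(v)$. By the above, $p'\in\nn_M(f(v))$. Either $d(p,p')\le1$, and then $d(u,v)\le L(2M+1+C)$, or $p$ and $p'$ lie in a coset $P\in\call$, and then $u,v\in\nn_{L(M+2C)}(P^*)$ by \eqref{star}.
\end{proof}

\subsection{Relative thinness as a definition of relative hyperbolicity}

\begin{theorem}\label{newdef}
The group $G$ is hyperbolic relative to $H_1,\dots,H_n$ if and only if its Cayley graph $X$ is thin relative to $\call$.
\end{theorem}

\begin{proof}
The direct implication is Proposition \ref{pull} for the identity map. Assume that $X$ is thin relative to $\call$. Fix a geodesic $[x,y]$ of $X$ for each unordered pair $x,y\in G$.

\medskip
\textsc{Step 1.}\quad \emph{The graph $\hX$ is hyperbolic.} For a vertex $a$ of $\hX$, put $\bar a=a$ if $a\in G$, and choose $\bar a\in P$ if $a=\hP$. The set $\{a,b\}\cup[\bar a,\bar b]$ is the vertex set of a path from $a$ to $b$. These sets form a slim family in $(\hX,\hd)$. Indeed, $(S_1)$ holds because a geodesic of $X$ with endpoints in $P$ stays within $\hd$-distance $Q(0)+1$ of $\hP$. Property $(S_2)$ holds because, by $(\Delta)$, matched vertices are at $\hd$-distance at most $2K+2$. Corollary \ref{guess} applies.

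\medskip
\textsc{Step 2.}\quad \emph{Property $(F)$ holds.} Given $k$, put $r_0=K+1+Q(0)$, $r_{j+1}=r_j^+$ and $N=D(r_k)+2$. Consider a circuit of length at most $k$ through a cone vertex $\hP$. Let $x_0,\dots,x_m$ be the elements of $G$ on it, in order, where $x_0,x_m\in P$ are the two neighbors of $\hP$. It suffices to show that $d(x_0,x_m)<2^kN$, for then we may take $F(k)=k2^kN$.

Suppose not. Then $[x_0,x_m]$ has at least $2^kN$ vertices, and it lies in $\nn_{r_0}(P)$. We push it across the triangles $x_0x_{i-1}x_i$, for $i=m,m-1,\dots,2$, as follows. Assume that a segment of $[x_0,x_i]$ has at least $2N$ vertices and lies in $\nn_{r_j}(P)$, with $j<k$. At least half of its vertices form a segment matched with a segment of $[x_{i-1},x_i]$ or of $[x_0,x_{i-1}]$. By Lemma \ref{transport} the new segment lies in $\nn_{r_{j+1}}(P)$. In the first case we stop, and in the second we go on to the next triangle, if there is one.

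After fewer than $k$ steps we obtain a segment of some $[x_{i-1},x_i]$, $1\le i\le m$, which lies in $\nn_{r_k}(P)$ and has at least $N$ vertices. Its length exceeds $D(r_k)\ge1$. So $x_{i-1}$ and $x_i$ are not adjacent, and the circuit passes between them through the cone vertex of a coset $P'\ne P$. By $(\fq)$ the segment also lies in $\nn_{r_0}(P')$. This contradicts $(\alpha_1)$.
\end{proof}

\section{Quasi-isometric rigidity}\label{srig}

\subsection{Construction of the peripheral subgroups}

Let $\aaa$ be a collection of subsets of a group $G$. We call a set $E\subset G$ \emph{$K$-peripheral} if for every $g\in G$ there is $A\in\aaa$ such that $gE\subset\nn_K(A)$.

The intersections and the counting argument in the next proof are adapted from \cite[\S5]{Dr}. We carry out the count at every radius, and this is why $(\alpha_1)$ and $(\fq)$ are sufficient hypotheses.

\begin{proposition}\label{equiv}
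Suppose that $\aaa$ satisfies $(\alpha_1)$ and $(\fq)$ in the Cayley graph of $G$, and let $K\ge0$. There are subgroups $H_1,\dots,H_m$, with $m\ge0$, and a constant $K'$ such that the collection $\call$ of their left cosets has the following properties:
\begin{itemize}
\item[(1)] every $P\in\call$ is $K$-peripheral;
\item[(2)] every $K$-peripheral set of diameter greater than $D(K)$ lies in $\nn_{K'}(P)$ for some $P\in\call$;
\item[(3)] $\call$ satisfies $(\alpha_1)$ and $(\fq)$.
\end{itemize}
\end{proposition}

\begin{proof}
For a map $\beta:G\to\aaa$ put
\[
B_r(\beta)=\bigcap_{g\in G}g\iv\nn_r(\beta(g)).
\]
A set is $K$-peripheral exactly when it lies in some $B_K(\beta)$. The group acts on these maps by $(h\beta)(g)=\beta(gh)$, and $B_r(h\beta)=hB_r(\beta)$. The hypotheses on $\aaa$ give:
\begin{itemize}
\item[(a)] $\diam\big(B_r(\beta)\cap B_r(\beta')\big)\le D(r)$ if $\beta\ne\beta'$;
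\item[(b)] every geodesic with endpoints in $B_r(\beta)$ lies in $B_{Q(r)}(\beta)$.
\end{itemize}
Let $\Lambda$ be the $G$-invariant set of maps $\beta$ such that $\diam B_K(\beta)>D(K)$.

\medskip
\textsc{Step 1.}\quad \emph{For $r\ge K$ the set $\Lambda_r=\{\beta\in\Lambda\mid 1\in B_r(\beta)\}$ is finite.} Let $\rho=D(Q(r))+1$ and $\beta\in\Lambda_r$. If $B_K(\beta)$ is a subset of the finite ball $\nn_\rho(1)$, then this subset determines $\beta$, by (a). Otherwise a geodesic from $1$ to some point of $B_K(\beta)$ contains a vertex $w$ with $d(1,w)=\rho$. By (b) both $1$ and $w$ lie in $B_{Q(r)}(\beta)$, so $w$ determines $\beta$, by (a). In both cases there are finitely many possibilities.

\medskip
\textsc{Step 2.}\quad Every orbit in $\Lambda$ meets $\Lambda_K$, so there are finitely many orbits. Choose representatives $\beta_1,\dots,\beta_m\in\Lambda_K$, and let $H_j$ be the stabilizer of $\beta_j$. Then $H_j\subset B_K(\beta_j)$. For $r\ge K$ the map $x\mapsto x\iv\beta_j$ sends $B_r(\beta_j)$ to the finite set $\Lambda_r$, and each of its fibers lies in a right coset $H_jx\subset\nn_{d(1,x)}(H_j)$. Hence for every $r$ there is $r'$ such that $B_r(\beta_j)\subset\nn_{r'}(H_j)$ for all $j$.

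Sending $P=gH_j$ to $\beta_P=g\beta_j$ defines a bijection $\call\to\Lambda$. By translation, for every $r\ge0$,
\[
\nn_r(P)\subset B_{K+r}(\beta_P)\qquad\text{and}\qquad B_r(\beta_P)\subset\nn_{r'}(P).
\]
The first inclusion gives (1), the second gives (2), and together with (a) and (b) they give (3).
\end{proof}

\subsection{Proof of the rigidity theorem}

\begin{theorem}\label{subsets}
Suppose that the Cayley graph of $G$ is thin relative to $\aaa$, with constant $K$ in $(\Delta)$. Then $G$ is hyperbolic relative to finitely generated undistorted subgroups $H_1,\dots,H_m$, each contained in $\nn_K(A)$ for some $A\in\aaa$.
\end{theorem}

\begin{proof}
Take the subgroups of Proposition \ref{equiv}. Let $u,v$ be matched vertices with $d(u,v)>D(K)$. Every translate of this pair is matched, so $\{u,v\}$ is $K$-peripheral by $(\Delta)$. By (2) it lies in $\nn_{K'}(P)$ for some $P\in\call$. In view of (3), the Cayley graph is thin relative to $\call$, and Theorem \ref{newdef} applies. The remaining assertions follow from (1) and Remark \ref{undist}.
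\end{proof}

\begin{theorem}\label{qir}
Let $G$ be hyperbolic relative to proper subgroups $H_1,\dots,H_n$, and let $f:G'\to G$ be an $(L,C)$-quasi-isometry. Then $G'$ is hyperbolic relative to proper, finitely generated, undistorted subgroups $H_1',\dots,H_m'$. Each of them has an $(L,\kappa)$-quasi-isometric embedding in some $H_j$, where $\kappa$ depends only on $L,C$ and $G,H_1,\dots,H_n$.
\end{theorem}

\begin{proof}
If $G$ is finite then so is $G'$, and we take $m=0$. Assume that $G$ is infinite. By Proposition \ref{pull} and Theorem \ref{subsets}, $G'$ is hyperbolic relative to finitely generated undistorted subgroups $H_i'$, each contained in $\nn_K(P^*)$ for some coset $P=gH_j$. Here $K$ depends only on $L,C$ and $G,H_1,\dots,H_n$.

By \eqref{star}, $f(H_i')\subset\nn_{LK+2C}(P)$. Composing $f$ with a nearest point map to $P$, and then with left multiplication by $g\iv$, gives an $(L,2LK+5C)$-quasi-isometric embedding $H_i'\to H_j$.

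If $H_i'=G'$, then $G=\nn_{LK+3C}(P)$. By translation the same holds for every left coset of $H_j$. There are at least two such cosets, so $G$ is bounded by Lemma \ref{isol}, a contradiction.
\end{proof}

The subgroups $H_j$ are undistorted as well, by Theorem \ref{newdef} and Remark \ref{undist}. So the maps $H_i'\to H_j$ are also quasi-isometric embeddings for the word metrics of these groups.

\subsection{Asymptotically tree-graded groups}\label{satg}

We now regard Cayley graphs as geodesic spaces, which does not affect $(\alpha_1)$, and we allow real constants. A geodesic space is \emph{asymptotically tree-graded} with respect to $\aaa$ if each of its asymptotic cones is tree-graded with respect to the limits of sequences of sets of $\aaa$ \cite{DS}. We use this notion only through Theorem \ref{ds} below.

A geodesic polygon is \emph{$(\theta,\mu)$-fat} if two conditions hold. Each point of a side at distance at least $2\theta$ from the ends of that side is at distance at least $\theta$ from the other sides. Each corner is at distance at least $\mu\theta$ from the sides not adjacent to it. All that matters here is that fatness is preserved by isometries.

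\begin{theorem}[{\cite[Theorem 4.1, Remark 4.2, Lemma 4.3, Theorem 8.5]{DS}}]\label{ds}
A geodesic space is asymptotically tree-graded with respect to $\aaa$ if and only if $(\alpha_1)$ and the following hold:
\begin{itemize}
\item[$(\alpha_2)$] there are $\varepsilon\in(0,\frac12)$ and $M\ge1$ such that, for all $A\in\aaa$, every geodesic of length $\ell$ with endpoints in $\nn_{\varepsilon\ell}(A)$ meets $\nn_M(A)$;
\item[$(\alpha_3)$] for every $k\ge2$ there are $\theta>0$, $\mu\ge8$ and $\chi>0$ such that every $(\theta,\mu)$-fat geodesic $k$-gon lies in $\nn_\chi(A)$ for some $A\in\aaa$.
\end{itemize}
In that case there is $t\ge1$ such that $(\fq)$ holds with $Q(r)=tr$ for $r\ge1$. A group which is asymptotically tree-graded with respect to the left cosets of finitely many subgroups is hyperbolic relative to these subgroups.
\end{theorem}

\begin{theorem}[Dru\c{t}u \cite{Dr}]
If a group $G$ is asymptotically tree-graded with respect to a collection of subsets $\aaa$, then it is hyperbolic relative to subgroups $H_1,\dots,H_m$, each contained in $\nn_K(A)$ for some $A\in\aaa$. The radius $K$ depends only on the constants $t$ and $M$ above.
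\end{theorem}

\begin{proof}
Put $\eta=\varepsilon/(2t)$ and $K=\lceil tM\rceil+1$. We first note a weak form of property $(\beta_2)$ of \cite{Dr}:
\begin{itemize}
\item[$(\dagger)$] if a geodesic of length $\ell\ge1/\eta$ has its endpoints in $\nn_{\eta\ell}(A)$, where $A\in\aaa$, then any vertex nearest to its midpoint lies in $\nn_K(A)$.
\end{itemize}
Indeed, the geodesic lies in $\nn_{\varepsilon\ell/2}(A)$, so both of its halves meet $\nn_M(A)$, so its midpoint lies in $\nn_{tM}(A)$.

Apply Proposition \ref{equiv} with this $K$. If $m=0$, let $\call$ be the collection of cosets of the trivial subgroup; the argument will then show that $G$ is hyperbolic. In all cases $\call$ covers $G$ and satisfies $(\alpha_1)$. By Theorem \ref{ds} it remains to check $(\alpha_2)$ and $(\alpha_3)$ for $\call$.

\medskip
$(\alpha_2)$\quad Let a geodesic of length $\ell$ have its endpoints in $\nn_{\eta\ell/2}(P)$, where $P\in\call$. For bounded $\ell$ the endpoints are at bounded distance from $P$. We may thus take $\ell$ so large that $\eta\ell/2\ge K$ and that $P$ is necessarily infinite. Let $w$ be a vertex nearest to the midpoint. For each $g\in G$ there is $A\in\aaa$ with $gP\subset\nn_K(A)$, and then $gw\in\nn_K(A)$ by $(\dagger)$. So $P\cup\{w\}$ is $K$-peripheral and lies in $\nn_{K'}(P')$ for some $P'\in\call$. By $(\alpha_1)$ we have $P'=P$, hence $w\in\nn_{K'}(P)$.

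\medskip
$(\alpha_3)$\quad Given $k$, take the constants $\theta,\mu,\chi$ of $\aaa$ and put $\ell=(\chi+1)/\eta$. Let $\Pi$ be a $(\theta,\mu)$-fat $k$-gon, and let $E$ be the set of elements of $G$ on $\Pi$ at distance at least $\ell$ from all corners. Each of them is the midpoint of a subsegment of length $\ell$ of a side. Every translate $g\Pi$ is fat, so it lies in some $\nn_\chi(A)$, and $gE\subset\nn_K(A)$ by $(\dagger)$. Thus $E$ is $K$-peripheral. Since $\call$ covers $G$, the set $E$ lies within $\max(K',D(K))$ of some $P\in\call$, whatever its diameter.

The connected set $\Pi$ is covered by $\nn_1(E)$ and $k$ balls of radius $\ell+1$. Hence it lies within $2k(\ell+1)+1$ of $E$, or of a single element of $G$ if $E$ is empty. In both cases $\Pi$ lies in a neighborhood of a coset, of radius independent of $\Pi$.
\end{proof}

\end{document}
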